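\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\DeclareMathOperator{\poly}{poly}
\newcommand{\clique}{\textnormal{\textsf{Congested-Clique}}\xspace}

\title{A Short Proof for All-Pairs Approximate\\ Shortest Paths in Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bui, Chandra, Chang, Dory, and Leitersdorf (PODC 2024) that All-Pairs Shortest Paths (APSP) in weighted undirected graphs can be approximated within a constant factor in $O(\log\log\log n)$ rounds of the \clique model. Our factor is $990$, compared with their $7^4+\varepsilon$. Their tradeoff between rounds and approximation follows as well.

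The original proof uses hopsets, exact $k$-nearest nodes, sparse matrix multiplication, weight scaling, and a simulation of larger bandwidth. We need none of these, and no routing theorem. The one result we quote is the spanner algorithm that the original proof also uses, and an optional appendix removes that too.

The key ingredient is an invariant: each node knows its exact distances up to a $1/a$ fraction of its own $k$th smallest distance \emph{estimate}. Following random pointers for $h$ steps takes two rounds and improves $a$ to $1+2a/h$, whatever the edge weights are.
\end{abstract}

\section{Introduction}

In the distributed \emph{All-Pairs Shortest Paths (APSP)} problem, every node of a weighted graph starts with its incident edges and must find out how far it is from every other node. We consider the problem in the \clique model~\cite{LPPP}, where any two of the $n$ nodes may exchange $O(\log n)$ bits per round, whether or not they are adjacent in the input graph.

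\subsection{Prior Work}

Censor-Hillel, Dory, Korhonen, and Leitersdorf~\cite{CDKL} obtained a constant approximation for weighted undirected graphs in $\poly(\log n)$ rounds. For unweighted graphs, Dory and Parter~\cite{DP} reduced this to $\poly(\log\log n)$. Spanners give an $O(\log n)$-approximation in $O(1)$ rounds~\cite{DFKL,CZ}. Bui, Chandra, Chang, Dory, and Leitersdorf~\cite{BCCDL} then reached a $(7^4+\varepsilon)$-approximation for weighted undirected graphs in $O(\log\log\log n)$ rounds.

Their plan is to turn an $a$-approximation into an $O(\sqrt a)$-approximation in constant time, and to repeat. However, their reduction computes the exact $k$-nearest nodes through a hopset whose hop bound is $O(a\log D)$, where $D$ is the weighted diameter. It therefore applies only while $\log D\in a^{O(1)}$. This restriction leads to several further layers: a separate final stage for small $a$, a scaling reduction to $O(\log n)$ graphs of small diameter, a model with larger bandwidth in which these graphs are processed together, and two more skeleton graphs to return to the original problem.

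Cho, Dory, Maus, and de Vos~\cite{CDMV} have since derandomized this algorithm, and Chang and Quek~\cite{CQ} have adapted its building blocks to massively parallel computation. To our knowledge, no simpler proof has appeared.

\begin{question}\label{q}
Is there one elementary reduction, valid for every weighted diameter, whose repetition gives a constant approximation in $O(\log\log\log n)$ rounds?
\end{question}

\subsection{Our Contribution}

We answer Question~\ref{q} affirmatively. Below, \emph{w.h.p.} means with probability at least $1-1/\poly(n)$. The round bounds always hold, since a step that overruns its allotted time is cut off and counted as a failure.

\begin{theorem}[APSP approximation]\label{thm:main}
There is an $O(\log\log\log n)$-round \clique algorithm that, on every weighted undirected graph, outputs a $990$-approximation of APSP w.h.p.
\end{theorem}

Since $990<7^4$, this implies the main theorem of~\cite{BCCDL}. Stopping early recovers their second theorem.

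\begin{theorem}[Round-approximation tradeoff]\label{thm:tradeoff}
For every $t\ge1$, there is an $O(t)$-round \clique algorithm that, on every weighted undirected graph, outputs an $O(\log^{2^{-t}}n)$-approximation of APSP w.h.p.
\end{theorem}

\section{Preliminaries}

\paragraph{The congested clique model.}
The nodes are named $1,\dots,n$, and local computation is free. In one round, each node may send a different message of $O(1)$ \emph{words} to each other node, where a word has $O(\log n)$ bits. Logarithms are binary. We take $n$ to be larger than a suitable constant, as otherwise every node can learn the whole input.

\subsection{Graph Terminology}

As in~\cite{BCCDL}, the input $G=(V,E)$ is undirected and its weights $w_{vu}$ are positive integers bounded by $\poly(n)$. We write $d(v,u)$ for the distance in $G$, which is $\infty$ between different components. An \emph{$a$-approximation of APSP} is a function $\delta$ with $d\le\delta\le a\cdot d$, where node $v$ holds the row $\delta(v,\cdot)$. Every distance estimate that we send is $\infty$ or an integer bounded by $\poly(n)$, and so fits in a word. A \emph{$\sigma$-spanner} is a spanning subgraph in which no distance grows by more than a factor of $\sigma$.

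\paragraph{Parameters.}
Call an integer $h$ \emph{admissible} if $h\ge6$ and $n^{1/(12h)}\ge\log^2n$. An admissible $h$ determines a list size and a skeleton size,
\[
k=\lfloor n^{1/(h+2)}\rfloor\qquad\text{and}\qquad N=\lceil n^{1-2/(3h)}\rceil,
\]
which satisfy
\begin{equation}\label{eq:par}
\frac{n}{k^{h+1}}\ge\log^2n,\qquad
\frac{kN}{n}\ge\frac{\log^2n}{2},\qquad
N^{1+1/(2h)}\le\frac{2n}{\log^2n}.
\end{equation}
Indeed, $\frac1{h+2}\ge\frac3{4h}$, so the first quantity is at least $n^{3/(4h)}$ and the second is at least $\frac12n^{1/(12h)}$. The third is at most $Nn^{1/(2h)}\le2n^{1-1/(6h)}$.

\paragraph{Tables.}
A \emph{table} is a function $\tau\ge d$ on $V\times V$ with $\tau(v,v)=0$ for every node and $\tau(v,u)\le w_{vu}$ for every edge. It need not be symmetric, and node $v$ holds the row $\tau(v,\cdot)$. A pair $(v,u)$ is \emph{exact} if $\tau(v,u)=d(v,u)$. Pairs at infinite distance are always exact, and so are consecutive nodes of a shortest path.

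The \emph{list} $L(v)$ consists of the $k$ nodes $u$ with the smallest $\tau(v,u)$, with ties broken arbitrarily. Since weights are positive, $v\in L(v)$. The \emph{radius} $r(v)$ is the $k$th smallest entry in the row of $v$. We use two immediate facts throughout:
\begin{itemize}
\item If $\tau(v,u)<r(v)$, then $u\in L(v)$.
\item If $\tau(v,z)\le\rho$ for $k$ different nodes $z$, then $r(v)\le\rho$.
\end{itemize}

\subsection{Handling Zero Edge Weights}

Both theorems extend to nonnegative integer weights. Let the integer $C$ bound the approximation factor, put $M=Cn$, and replace each weight $w$ by $Mw+1$. The new distances lie between $Md$ and $Md+n-1$. For finite $d$, a $C$-approximation $\delta$ of them satisfies $Md\le\delta<M(Cd+1)$. Hence $\lfloor\delta/M\rfloor$ is a $C$-approximation of $d$.

\subsection{Useful Tools}

Any $O(n)$ words, however they are spread over the nodes, can be \emph{broadcast} in $O(1)$ rounds. The nodes announce how many words they hold and number the words consecutively. Word $i$ goes to node $1+(i\bmod n)$, which forwards it to everyone.

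The only result we quote is the weighted spanner algorithm of Chechik and Zhang, with their parameter $\varepsilon$ set to $1/4$.

\begin{lemma}[\cite{CZ}]\label{lem:spanner}
Given a weighted undirected $n$-node graph and an integer $b\ge1$, a $\frac54(2b-1)$-spanner with $O(n^{1+1/b})$ edges can be found w.h.p.\ in $O(1)$ rounds of the \clique model. The hidden constants do not depend on $b$.
\end{lemma}

\section{Technical Overview}

Both theorems follow by iterating the next lemma, which has no condition on the weighted diameter. The constant $400$ is only a convenient upper bound.

\begin{lemma}[Approximation factor reduction]\label{lem:reduce}
Let $h$ be admissible. From a $400h^2$-approximation of APSP, a $165h$-approximation can be computed w.h.p.\ in $O(1)$ rounds.
\end{lemma}

\subsection{Building Blocks}

The proof rests on one definition. For $a\ge1$, a table is \emph{$a$-good} if
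\[
\text{every pair $(v,u)$ is exact or satisfies } r(v)\le a\cdot d(v,u).
\]
Thus $v$ knows its true distance to every node closer than $r(v)/a$. The list $L(v)$ need not consist of the $k$ nodes nearest to $v$.

\paragraph{Fast computation of good tables (Section~\ref{sec:tables}).}
A table becomes better when a pair becomes exact, and also when a radius shrinks. Suppose that $v$ tries to reach $u$ along a shortest path by $h$ jumps, each from a node to a member of its list. If the visited nodes have large radii, then the jumps make fast progress and $v$ learns $d(v,u)$. If one of them has a small radius, then its list gives $v$ short routes to $k$ nodes, and the radius of $v$ becomes small. Either outcome is progress.

\begin{lemma}[Computing good tables]\label{lem:good}
Let $h$ be admissible. From a $400h^2$-approximation of APSP, a $2$-good table can be computed w.h.p.\ in $O(1)$ rounds.
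\end{lemma}

\paragraph{Skeleton graphs (Section~\ref{sec:skeleton}).}
A random set of $N$ nodes meets every list. We move each node $v$ to a sampled member of its list, at a cost of at most $r(v)$. In a good table, the costs incurred along a shortest path can be charged to its length.

\begin{lemma}[Skeleton graphs]\label{lem:skeleton}
Let $h$ be admissible. From a $2$-good table, we can w.h.p.\ build in $O(1)$ rounds a weighted undirected graph $G_S$ on $N$ of the nodes, with the following property. Once all nodes know an entire $\sigma$-approximation of APSP on $G_S$, they obtain a $33\sigma$-approximation on $G$ without communication.
\end{lemma}

The graph $G_S$ is small enough that a $5h$-spanner of it can be broadcast, which gives Lemma~\ref{lem:reduce}.

\subsection{Comparison With Existing Algorithms}

The plan of repeatedly taking the square root of the approximation factor, using a skeleton graph and a spanner, is due to Bui et al.~\cite{BCCDL}. Our Lemma~\ref{lem:start} adapts the first step of their hopset analysis. Keeping the $k$ smallest entries of each row is the filtering of~\cite{CDKL}. Our random pointers are a variant of the opportunistic routing of~\cite{CZ} (see also~\cite{CEFH}), which Bui et al.\ use in a deterministic form. Our skeleton graph is the subemulator of Andoni, Stein, and Zhong~\cite{ASZ}, with a table in place of exact nearest neighbors. Greedy path decompositions like that of Lemma~\ref{lem:way} appear in both~\cite{ASZ} and~\cite{BCCDL}.

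What is new is the notion of a good table, its improvement in Lemma~\ref{lem:improve}, and the observation that it suffices for a skeleton graph. The factor $\log D$ in~\cite{BCCDL} arises because the guaranteed jumps get shorter near the boundary of the true $k$-nearest set. A good table never has to reach that boundary.

\section{Fast Computation of Good Tables}\label{sec:tables}

We prove Lemma~\ref{lem:good} by repeating a single two-round procedure.

\subsection{Algorithm Description}

The \emph{list graph} of a table $\tau$ has an arc $x\to y$ of weight $\tau(x,y)$ for each $y\in L(x)$. In particular, it has a loop of weight zero at every node. A \emph{refinement} computes a new table $\tau'$ as follows.

\begin{enumerate}
\item Every node $v$ sends to every node $j$ a \emph{start} $s_j(v)\in L(v)$, a \emph{pointer} $p_j(v)\in L(v)$, and the weight $\tau(v,p_j(v))$. All starts and pointers are uniform and independent.
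\item For every $v$, node $j$ follows the pointers $p_j$ for $h$ steps from $s_j(v)$. It returns to $v$ the endpoint $y$ and the total weight $\lambda$ of this walk. Node $v$ records an arc $s_j(v)\to y$ of weight $\lambda$.
\item Node $v$ also records an arc $v\to u$ of weight $\tau(v,u)$ for every $u$. It sets $\tau'(v,\cdot)$ to be the distances from $v$ in the graph of its recorded arcs.
\end{enumerate}

Steps 1 and 2 take one round each, and Step 3 is local. A recorded arc $x\to y$ has weight at least $d(x,y)$, so $d\le\tau'\le\tau$. Hence $\tau'$ is a table, and its radii satisfy $r'\le r$. Below, $L$, $r$, and the list graph always refer to the old table $\tau$.

\subsection{Correctness}

\begin{lemma}\label{lem:sample}
W.h.p., the following holds for all $v,y\in V$ and $x\in L(v)$. If the list graph has a walk from $x$ to $y$ with at most $h$ arcs and weight $\lambda$, then $\tau'(v,y)\le\tau'(v,x)+\lambda$.
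\end{lemma}

\begin{proof}
Fix $v,x,y$ and a lightest such walk $x=z_0,\dots,z_t=y$, chosen without repeated nodes. Node $j$ reports this walk to $v$ provided that $s_j(v)=x$, that $p_j(z_i)=z_{i+1}$ for all $i<t$, and, if $t<h$, that $p_j(y)=y$. These are at most $h+1$ independent events, each of probability $1/k$. By~\eqref{eq:par}, the probability that no node reports the walk is at most $(1-k^{-h-1})^n\le e^{-\log^2n}$. A union bound over at most $n^3$ triples finishes the proof.
\end{proof}

From now on we assume that every refinement satisfies Lemma~\ref{lem:sample}. The rest of this section is deterministic. We first show that one refinement turns an approximation into a good table.

\begin{lemma}\label{lem:start}
If $\tau\le a\cdot d$, where $a\ge1$, then $\tau'$ is $a$-good.
\end{lemma}

\begin{proof}
Suppose that $r'(v)>a\cdot d(v,u)$. We show by induction along a shortest $v$--$u$ path that $\tau'(v,x)=d(v,x)$ for each of its nodes $x$. This is clear for $x=v$. Assume it for $x$, and let $y$ be the next node.

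We have $\tau(v,x)\le a\cdot d(v,u)<r'(v)\le r(v)$, so $x\in L(v)$. Lemma~\ref{lem:sample}, applied to the $k$ arcs leaving $x$, gives $r'(v)\le d(v,x)+r(x)$. Therefore
\[
r(x)>d(v,u)-d(v,x)\ge w_{xy}\ge\tau(x,y).
\]
Thus $y\in L(x)$, and Lemma~\ref{lem:sample} gives $\tau'(v,y)\le d(v,x)+w_{xy}=d(v,y)$.
\end{proof}

The next lemma is used both here and in Section~\ref{sec:skeleton}.

\begin{lemma}[Waypoints]\label{lem:way}
Let $\tau$ be $a$-good and let $d(v,u)<\infty$. There are nodes $v=x_0,\dots,x_m=u$, lying in this order on a shortest path, such that each pair $(x_i,x_{i+1})$ is exact and
\[
\sum_{i=0}^{m-2}r(x_i)\le2a\cdot d(v,u).
\]
\end{lemma}

\begin{proof}
Fix a shortest $v$--$u$ path. Given $x_i\ne u$, let $x_{i+1}$ be the last node of the path for which $(x_i,x_{i+1})$ is exact. It comes after $x_i$, since consecutive nodes form an exact pair. For $i\le m-2$, the pair $(x_i,x_{i+2})$ is not exact, so $r(x_i)\le a\cdot d(x_i,x_{i+2})$. Each edge of the path lies in at most two of the segments from $x_i$ to $x_{i+2}$, so summing gives the bound.
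\end{proof}

We now come to the main step.

\begin{lemma}\label{lem:improve}
If $\tau$ is $a$-good, then $\tau'$ is $(1+2a/h)$-good.
\end{lemma}

\begin{proof}
Let $\ell=d(v,u)$ and suppose that $r'(v)>(1+2a/h)\ell$. We must show that $\tau'(v,u)=\ell$. Take the waypoints $x_0,\dots,x_m$ of Lemma~\ref{lem:way}.

Let $i<\min\{m,h\}$, and assume that $x_0,\dots,x_i$ is a walk in the list graph, as it is for $i=0$. Its weight is $d(v,x_i)$. Appending any of the $k$ arcs leaving $x_i$ gives a walk from $v\in L(v)$ with at most $h$ arcs. So Lemma~\ref{lem:sample} yields $r'(v)\le d(v,x_i)+r(x_i)$, and hence
\begin{equation}\label{eq:large}
r(x_i)>d(x_i,u)+\frac{2a\ell}{h}.
\end{equation}
In particular, $r(x_i)>d(x_i,x_{i+1})=\tau(x_i,x_{i+1})$, so the walk extends to $x_{i+1}$. By induction, \eqref{eq:large} holds for all $i<\min\{m,h\}$, and the walk reaches $x_{\min\{m,h\}}$.

If $m>h$, then summing~\eqref{eq:large} gives $r(x_0)+\dots+r(x_{h-1})>2a\ell$. As $h-1\le m-2$, this contradicts Lemma~\ref{lem:way}. So $m\le h$, the walk reaches $u$ with weight $\ell$, and Lemma~\ref{lem:sample} gives $\tau'(v,u)=\ell$.
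\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Make the given approximation into a table by lowering each entry $(v,u)$ to $w_{vu}$ whenever that edge exists and is lighter. Then refine eleven times. By Lemma~\ref{lem:start}, the table is $400h^2$-good after the first refinement. Since $2/h\le1/3$, Lemma~\ref{lem:improve} and induction show that it is $\bigl(\frac32+400h^2(2/h)^t\bigr)$-good after $t$ more. For $t=10$ we have $400h^2(2/h)^{10}\le1600/3^8<\frac12$, so the final table is $2$-good.
\end{proof}

\section{Skeleton Graphs}\label{sec:skeleton}

We turn to Lemma~\ref{lem:skeleton}. Let $\tau$ be a $2$-good table.

\subsection{Algorithm Description}

\begin{enumerate}
\item Node $1$ draws a uniformly random set $S$ of $N$ nodes and broadcasts it.
\item Every node $v$ picks a \emph{center} $c(v)\in S\cap L(v)$, and sends $c(v)$ and $r(v)$ to all nodes.
\item The graph $G_S$ has node set $S$. Each ordered pair $(x,y)\in V\times V$ contributes an edge $\{c(x),c(y)\}$ of weight $r(x)+\tau(x,y)+r(y)$. We discard loops and edges of infinite weight, and keep the lightest of any parallel edges.
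\item Given a $\sigma$-approximation $\delta_S$ of APSP on $G_S$, node $v$ outputs
\[
\eta(v,u)=\min\bigl\{\tau(v,u),\ r(v)+\delta_S(c(v),c(u))+r(u)\bigr\}.
\]
\end{enumerate}

\subsection{Complexity}

By~\eqref{eq:par}, the set $S$ misses a given list with probability at most $(1-N/n)^k\le e^{-(\log^2n)/2}$. So w.h.p.\ all centers exist, and Steps 1 and 2 take $O(1)$ rounds.

Step 3 takes two rounds. First, each node $x$ sends to each $s\in S$ the minimum of $r(x)+\tau(x,y)+r(y)$ over all $y$ with $c(y)=s$. For each $s'\in S$, node $s$ keeps the smallest value received from a node with center $s'$. Then $s$ and $s'$ exchange their values, and the smaller one is the weight of $\{s,s'\}$. Step 4 is local.

\subsection{Correctness}

\begin{proof}[Proof of Lemma~\ref{lem:skeleton}]
It remains to show that $d\le\eta\le33\sigma\cdot d$. Every node $x$ has $d(x,c(x))\le r(x)$. By the triangle inequality, no edge of $G_S$ is lighter than the distance in $G$ between its ends. So $\delta_S\ge d$ on $S\times S$, and a second use of the triangle inequality gives $\eta\ge d$.

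The upper bound is clear for exact pairs. Let $(v,u)$ be a pair that is not exact, and put $\ell=d(v,u)$, so that $r(v)\le2\ell$. Take the waypoints $x_0,\dots,x_m$ of Lemma~\ref{lem:way}. The radii of all but the last two sum to at most $4\ell$.

Let $x$ be one of the last two. Each of the $k$ nodes $z\in L(v)$ has $d(x,z)\le\ell+r(v)\le3\ell$. If all these pairs $(x,z)$ are exact, then $r(x)\le3\ell$. Otherwise $r(x)\le6\ell$, because $\tau$ is $2$-good. Altogether, $\sum_{i=0}^mr(x_i)\le16\ell$.

Following the centers $c(x_0),\dots,c(x_m)$ in $G_S$ now gives
\[
r(v)+d_{G_S}(c(v),c(u))+r(u)
\le\sum_{i=0}^{m-1}\tau(x_i,x_{i+1})+2\sum_{i=0}^{m}r(x_i)
\le\ell+32\ell.
\]
Since $\delta_S\le\sigma\cdot d_{G_S}$ and $\sigma\ge1$, we conclude that $\eta(v,u)\le33\sigma\ell$.
\end{proof}

\section{APSP Approximation in General Graphs}\label{sec:final}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
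Compute a $2$-good table by Lemma~\ref{lem:good}, and then $G_S$ by Lemma~\ref{lem:skeleton}. The nodes of $S$ run Lemma~\ref{lem:spanner} on $G_S$ with $b=2h$. As $N\ge n^{8/9}$, the weights are bounded by $\poly(N)$ and the failure probability is $1/\poly(n)$. The result is a $5h$-spanner, which has $O(n)$ edges by~\eqref{eq:par}. Broadcast it, and apply Lemma~\ref{lem:skeleton} with $\sigma=5h$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}]
Let $h_i=\max\{6,\lceil(\log n)^{2^{-i}}\rceil\}$. For $i\ge1$ we have $h_{i-1}\le h_i^2$, and $h_i$ is admissible because $h_i\le\lceil\sqrt{\log n}\,\rceil$.

Lemma~\ref{lem:spanner} with $b=h_0$ gives a $3h_0$-spanner of $G$ with $O(n)$ edges, which we broadcast. Then, in phase $i=1,2,\dots$, we apply Lemma~\ref{lem:reduce} with $h=h_i$. By induction, phase $i$ starts with a factor of at most $165h_{i-1}\le400h_i^2$, takes $O(1)$ rounds, and ends with the factor $165h_i$.

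For $T=\lceil\log\log\log n\rceil$ we have $(\log n)^{2^{-T}}\le2$, so $165h_T=990$. By a union bound, all $T$ phases succeed w.h.p. This proves Theorem~\ref{thm:main}. Since $h_i\le6(\log n)^{2^{-i}}$, stopping after $\min\{\lceil t\rceil,T\}$ phases proves Theorem~\ref{thm:tradeoff}.
\end{proof}

\section{Discussion}

We have not tried to optimize the constant $990$. Our refinement step is randomized, so the proof does not by itself recover the deterministic result of~\cite{CDMV}.

The question from~\cite{BCCDL} of a constant approximation in $O(1)$ rounds is not settled here. The obstacle in our proof is the requirement $k^{h+1}\le n$: long walks force short lists, and short lists force a spanner of stretch about $h$. A way of choosing pointers that finds a useful walk with probability much larger than $k^{-h}$ could reduce the number of phases.

\appendix

\section{Avoiding Lemma~\ref{lem:spanner}}

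The proof above is complete without this appendix. Here we show that the bound of~\cite{BCCDL} can also be reached without Lemma~\ref{lem:spanner}. We use only the classical fact that every weighted graph on $q$ nodes has a $(2b-1)$-spanner with $O(q^{1+1/b})$ edges~\cite{ADDJS}.

The first lemma replaces the spanner of $G_S$. The idea of clustering by degree and then sparsifying the pieces locally comes from~\cite{DFKL}.

\begin{lemma}\label{lem:sparse}
Let $F$ be a weighted undirected graph on $N$ of the nodes, and let $b\ge1$ be an integer. In $O(1)$ rounds, we can w.h.p.\ compute a weighted graph $H$ on the same nodes, with $O(N^{1+1/b}\log^2n)$ edges, such that $d_F\le d_H\le6b\cdot d_F$.
\end{lemma}

\begin{proof}
Each node of $F$ ranks its edges by increasing weight. For $0\le i\le\log N$, it joins a set $S_i$ independently with probability $\min\{1,C2^{-i}\log n\}$, where $C$ is a large constant. It announces all these choices in one word. W.h.p., $|S_i|\in O(2^{-i}N\log n)$, and every node $x$ of degree at least $2^i$ has, among its first $2^i$ edges, one that leads to a node $c_i(x)\in S_i$. Put these $O(N\log n)$ edges into $H$.

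For $1\le j<N$ in parallel, let $i=\lfloor\log j\rfloor$. Every node $x$ of degree at least $j$ sends $c_i(x)$ and its $j$th edge to node $j$. Call this edge $\{x,y\}$, of weight $w$, \emph{usable} if $y$ also sent node $j$ an edge of weight at most $w$. In that case, $\{x,c_i(x)\}$ and $\{y,c_i(y)\}$ both weigh at most $w$. Node $j$ builds a graph on $S_i$ with an edge $\{c_i(x),c_i(y)\}$ of weight $3w$ for each usable edge. It adds to $H$ a $(2b-1)$-spanner of this graph with $O(|S_i|^{1+1/b})\subseteq O(N^{1+1/b}\log n/j)$ edges. Summing over $j$ gives the size bound.

No edge of $H$ is lighter than the distance in $F$ between its ends, so $d_H\ge d_F$. Every edge $\{x,y\}$ of $F$ is usable when $j$ is the smaller of its two ranks. If its weight is $w$, then $d_H(x,y)\le w+3(2b-1)w+w<6bw$.
\end{proof}

For $F=G_S$ and $b=2h$, the graph $H$ has $O(n)$ edges by~\eqref{eq:par}, so it can be broadcast. With Lemma~\ref{lem:skeleton}, any $2$-good table thus yields a $396h$-approximation. The second lemma provides a good table to start from.

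\begin{lemma}\label{lem:scratch}
Start from the table that equals $w$ on edges, $0$ on the diagonal, and $\infty$ elsewhere. If $h^t\ge k$, then w.h.p.\ the table is $1$-good after $t$ refinements.
\end{lemma}

\begin{proof}
Call $(v,u)$ \emph{settled} if it is exact or $r(v)\le d(v,u)$. We claim that after $s$ refinements, every pair joined by a shortest path with at most $h^s$ edges is settled. This is clear for $s=0$.

For the next refinement, cut a shortest path with at most $h^{s+1}$ edges at nodes $v=x_0,\dots,x_m=u$, into $m\le h$ pieces of at most $h^s$ edges each. Suppose that $r'(v)>d(v,u)$. If $i<m$ and $x_0,\dots,x_i$ is a walk of weight $d(v,x_i)$ in the list graph, then Lemma~\ref{lem:sample} gives $r'(v)\le d(v,x_i)+r(x_i)$, so $r(x_i)>d(x_i,x_{i+1})$. The settled pair $(x_i,x_{i+1})$ is therefore exact, and $x_{i+1}\in L(x_i)$. So the walk reaches $u$ with weight $d(v,u)$, and $(v,u)$ is exact in $\tau'$. This proves the claim.

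Finally, consider the table after $t$ refinements and a shortest $v$--$u$ path with more than $h^t\ge k$ edges. The pair $(v,z)$ is settled for each of the first $k$ nodes $z$ of the path. Whether or not all of these pairs are exact, we get $r(v)\le d(v,u)$.
\end{proof}

The value $h=\lfloor\log n/(24\log\log n)\rfloor$ is admissible and has $k\le\log^{24}n\le h^{25}$. So $25$ refinements, followed by Lemmas~\ref{lem:skeleton} and~\ref{lem:sparse}, give a $(396\log n)$-approximation in $O(1)$ rounds. The phases of Section~\ref{sec:final} now run with $396$ in place of $165$, and end with the factor $396\cdot6=2376<7^4$.

\end{document}
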